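# Symmetric polynomials and the retract rationality of tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scavia proved that an algebraic torus over any field is retract rational if and only if it is $p$-retract rational for every prime $p$. We give a one-page proof whose only tool is the fundamental theorem on symmetric polynomials. It uses no character lattices and no cohomology, and it applies to every smooth connected commutative affine group. We also deduce the corresponding statement for classifying spaces and give a short proof of Scavia's lattice criterion.

## 1. Introduction

Let $k$ be any field. A *variety* is an integral separated $k$-scheme of finite type. Given a variety $X$, consider $k$-morphisms

$$Y\longrightarrow U\xrightarrow{\ f\ }X, \tag{1}$$

where $Y$ is a variety and $U$ is open in some affine space $\mathbb A^n_k$.

- $X$ is *retract rational* if (1) can be chosen so that the composite is the inclusion of a dense open subset. This notion is due to Saltman [Sal].
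- For a prime $p$, $X$ is *$p$-retract rational* if (1) can be chosen so that the composite is dominant and $[k(Y):k(X)]$ is finite and prime to $p$. This notion is due to Merkurjev [Me2]. We use it in the form adopted in [Sc]; see also the remark at the end of §4.

### Previous work

Scavia [Sc, Theorem 1.1] proved that a torus which is $p$-retract rational for every $p$ is retract rational. His proof has three steps.

1. A torus is $p$-retract rational if and only if the flasque class of its character lattice is $p$-invertible [Sc, Proposition 3.1]. This step uses the flasque resolutions of [CTS], Saltman's theorems on maps of lattices [Sal, Theorems 2.3 and 3.14], and norm maps on the unit lattices of a finite cover, which are controlled by a normal compactification.
2. A lattice which is $p$-invertible for every $p$ is invertible.
3. A torus with invertible flasque class is retract rational, by Saltman's criterion [Sal, Theorem 3.14].

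This is the only proof over arbitrary fields that I know of, and recent papers obtain the theorem from the same criterion [Sat, §3], [N, §6]. In characteristic zero, Colliot-Thélène [CT] derives consequences of $p$-retract rationality at all primes for smooth projective varieties, including universal triviality of $\mathrm{CH}_0$.

### What is new

We replace all three steps by one explicit construction, which proves more.

**Theorem A.** *Let $T$ be a smooth connected commutative affine algebraic group over any field $k$, for example a torus. Then $T$ is retract rational if and only if it is $p$-retract rational for every prime $p$.*

The complete proof is §2. Finite ground fields, inseparable covers and the prime $p=\operatorname{char}k$ need no separate treatment. The extension beyond tori matters over imperfect fields, where it covers wound commutative unipotent groups and commutative pseudo-reductive groups. To my knowledge, both the proof and this extension are new.

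The remaining sections are applications, and Theorem A does not depend on them. In §3 we extend [Sc, Corollary 1.2] from groups of multiplicative type to all commutative affine group schemes of finite type. In §4 we reprove the lattice criterion of step 1 without assuming Saltman's theorems.

The ingredients of the construction are classical. The product $\Phi$ below is an instance of the norm map for commutative group schemes [De, §6.3]. Its coordinates are the interpolation coordinates which show that symmetric powers of affine space are rational; compare [Ma]. Testing retract rationality at the generic point goes back to [Sal]; see [Me1, Proposition 3.1], and [KM, §5a] for a use of this idea in a group.

## 2. Proof of Theorem A

Let $X$ be a variety and $K\supseteq k$ a field. Call a point $x\in X(K)$ **parametrizable** if $x=f(u)$ for some open $U\subseteq\mathbb A^n_k$, some $k$-morphism $f:U\to X$, and some $u\in U(K)$. It is essential that $U$ and $f$ be defined over $k$.

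Let $\xi\in X(k(X))$ be the generic point. A point of $U(k(X))$ is the same thing as a rational map $X\dashrightarrow U$. The definitions therefore give:

- **(R)** $X$ is retract rational if and only if $\xi$ is parametrizable.
- **(R$_p$)** If $X$ is $p$-retract rational, then $\xi$ becomes parametrizable over a finite extension of $k(X)$ of degree prime to $p$, namely $k(Y)$.

Let $T$ be as in Theorem A.

**Lemma.** *Let $E/K$ be an extension of finite degree $d$ of fields containing $k$, and let $x\in T(K)$. If $x_E\in T(E)$ is parametrizable, then $x^d\in T(K)$ is parametrizable.*

*Proof.* The extension $E/K$ is a tower of simple extensions, and degrees multiply. We may therefore assume $E=K(\theta)$.

Write $x_E=f(u)$ with $f:U\to T$ and $u\in U(E)$. After shrinking $U$ around $u$, we have $U=\{w\neq0\}\subseteq\mathbb A^n_k$ for a nonzero polynomial $w$ over $k$. Expand

$$u=a_0+a_1\theta+\dots+a_{d-1}\theta^{d-1},\qquad a_j\in K^n.$$

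*The morphism.* Take variables $t_1,\dots,t_d$ and $n$-tuples of variables $c_0,\dots,c_{d-1}$. Put

$$g(t)=c_0+c_1t+\dots+c_{d-1}t^{d-1},\qquad \Delta=\prod_{i=1}^d w(g(t_i)),\qquad B=k[c,t_1,\dots,t_d][1/\Delta].$$

Each $w(g(t_i))$ is a unit of $B$, so $g(t_i)\in U(B)$. Define

$$\Phi=\prod_{i=1}^d f(g(t_i))\in T(B).$$

The symmetric group $S_d$ acts on $B$ by permuting the $t_i$. It fixes $\Delta$, and it fixes $\Phi$ because $T$ is commutative. So $\Phi$, viewed as a homomorphism $k[T]\to B$, takes values in $B^{S_d}$. By the fundamental theorem on symmetric polynomials,

$$B^{S_d}=k[c,e_1,\dots,e_d][1/\Delta],$$

where the elementary symmetric polynomials $e_1,\dots,e_d$ in the $t_i$ are algebraically independent over $k[c]$. Hence $W=\operatorname{Spec}B^{S_d}$ is open in $\mathbb A_k^{(n+1)d}$, and $\Phi$ is a $k$-morphism $W\to T$.

*The point.* Let $\theta_1,\dots,\theta_d\in\overline K$ be the roots of the minimal polynomial of $\theta$ over $K$, listed with multiplicity. Let $\sigma_i:E\to\overline K$ be the $K$-embedding with $\sigma_i(\theta)=\theta_i$. Substitute

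$$c_j\mapsto a_j,\qquad t_i\mapsto\theta_i.$$

This sends $g(t_i)$ to $\sigma_i(u)$ and $\Delta$ to $\prod_i\sigma_i(w(u))\ne0$, so it defines a homomorphism $B\to\overline K$. It sends the $e_i$ to the coefficients of the minimal polynomial, up to sign. It therefore maps $B^{S_d}$ into $K$ and defines a point $z\in W(K)$. Computing in $T(\overline K)\supseteq T(K)$, we find

$$\Phi(z)=\prod_{i=1}^d f(\sigma_i(u))=\prod_{i=1}^d\sigma_i(f(u))=x^d,$$

because $f$ is defined over $k$ and $x$ is defined over $K$. ∎

*Proof of Theorem A.* A retract rational variety is $p$-retract rational for every $p$, since an open inclusion has degree $1$.

For the converse, let $K=k(T)$ and let $\xi\in T(K)$ be the generic point. The parametrizable points form a subgroup of $T(K)$. Indeed, the identity is the value of a constant map. If $x=f(u)$ and $x'=f'(u')$, then $x{x'}^{-1}$ is the value at $(u,u')$ of

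$$U\times U'\to T,\qquad (v,v')\mapsto f(v)f'(v')^{-1}.$$

Consequently

$$I=\{m\in\mathbb Z:\ \xi^m\text{ is parametrizable}\}$$

is a subgroup of $\mathbb Z$. If $T$ is $p$-retract rational, then $I\not\subseteq p\mathbb Z$ by (R$_p$) and the Lemma. If this holds for every prime $p$, then $I=\mathbb Z$. Thus $\xi$ is parametrizable, and $T$ is retract rational by (R). ∎

## 3. Classifying spaces

Let $H$ be an affine group scheme of finite type over $k$. Choose a dense invariant open subset $S$ of a representation of $H$ such that there is an $H$-torsor $S\to S/H$ over a variety. One calls $BH$ retract rational, or $p$-retract rational, if $S/H$ is. This standard definition is independent of the choice; see [Me1], [Me2] and [Sc, §1].

**Corollary B.** *If $H$ is commutative, then $BH$ is retract rational if and only if it is $p$-retract rational for every prime $p$.*

*Proof.* Choose a closed embedding $H\subseteq\mathrm{GL}_n$. It is given by a matrix

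$$\sum_i m_i\otimes a_i\in M_n(k)\otimes k[H],$$

with the $a_i$ linearly independent over $k$. Commutativity of $H$ gives

$$\sum_{i,j}(m_im_j-m_jm_i)\otimes a_i\otimes a_j=0.$$

So the $m_i$ generate a commutative unital subalgebra $R\subseteq M_n(k)$, and $H$ is a closed subgroup of the algebraic group $S$ of units of $R$.

The group $S$ is a dense invariant open subset of the representation $R$, on which $H$ acts by multiplication. The quotient of a smooth connected commutative affine group by a closed subgroup scheme is again such a group, and the quotient map is a torsor; see [Wa, Chapters 15–16]. Apply Theorem A to $S/H$. ∎

## 4. The lattice criterion

Let $T$ be a torus split by a finite Galois extension $L/k$ with group $G$, and let $M$ be its character lattice. All lattices and maps between them are $G$-equivariant.

A lattice is *permutation* if it has a basis permuted by $G$. A lattice $F$ is *flasque* if $\hat H^{-1}(G',F)=0$ for all subgroups $G'\subseteq G$. It is *$p$-invertible* if $d\cdot\mathrm{id}_F$ factors through a permutation lattice for some $d\geq1$ prime to $p$. Equivalently, $F\otimes\mathbb Z_{(p)}$ is a direct summand of $Q\otimes\mathbb Z_{(p)}$ for some permutation lattice $Q$.

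We use three standard facts.

- **(F1)** There is an exact sequence $0\to M\xrightarrow{\iota}P\xrightarrow{\pi}F\to0$ with $P$ permutation and $F$ flasque [CTS, Lemme 3]. We fix any such sequence.
- **(F2)** If $Q$ is permutation and $F'$ is flasque, then $\operatorname{Ext}^1_G(F',Q)=0$. Permutation lattices are flasque [CTS, §1].
- **(F3)** If $Q$ is permutation, then $\operatorname{Ext}^1_G(Q,L(T)^\times)=0$. This is Shapiro's lemma together with Hilbert's Theorem 90.

**Theorem C.** *Let $\xi$ be the generic point of $T$. For each integer $d\ge1$ the following are equivalent.*

1. *$\xi^d$ is parametrizable.*
2. *There is an exact sequence of lattices $0\to M\xrightarrow{j}N\to D\to0$, with $D$ permutation, such that $d\cdot j$ factors through a permutation lattice.*
3. *$d\cdot\mathrm{id}_F$ factors through a permutation lattice.*

*Moreover, $T$ is $p$-retract rational if and only if these conditions hold for some $d$ prime to $p$, that is, if and only if $F$ is $p$-invertible.*

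The last assertion is [Sc, Proposition 3.1]. The equivalence for fixed $d$ is in substance due to Saltman [Sal, Theorems 2.3 and 3.14], and the case $d=1$ is his criterion. We prove it directly.

*Proof.* $1\Rightarrow2$. Write $\xi^d=f(u)$, where $f:U\to T$ and $U$ is a principal open subset of $\mathbb A^n_k$. Spread $u$ out to a morphism $u:V\to U$ on a nonempty principal open subset $V\subseteq T$. Then $f\circ u$ is the restriction to $V$ of the $d$-th power map. Identify $M$ with $L[T]^\times/L^\times$, and put

$$Q=L[U]^\times/L^\times,\qquad N=L[V]^\times/L^\times,\qquad D=N/M.$$

The rings $L[\mathbb A^n]$ and $L[T]$ have unique factorization. So $Q$ and $D$ are permutation lattices, with bases the irreducible components of $(\mathbb A^n\setminus U)_L$ and $(T\setminus V)_L$ respectively. The composite $M\xrightarrow{f^*}Q\xrightarrow{u^*}N$ is $d$ times the inclusion.

$2\Rightarrow3$. Factor $d\cdot j$ as $M\to Q\to N$ with $Q$ permutation. By (F2), the map $M\to Q$ extends to $P$. This gives $s:P\to N$ with $s\iota=d\cdot j$. Also by (F2), $\operatorname{Ext}^1_G(D,P)=0$, so there is $r:N\to P$ with $rj=\iota$. These maps induce $\bar s:F\to D$ and $\bar r:D\to F$.

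The endomorphism $d\cdot\mathrm{id}_P-rs$ kills $\iota(M)$, so it equals $h\pi$ for some $h:F\to P$. Passing to the quotient $F$ gives

$$d\cdot\mathrm{id}_F=\bar r\bar s+\pi h.$$

The right side factors through the permutation lattice $D\oplus P$.

$3\Rightarrow1$. Let $S$ be the torus with character lattice $P$. It is the group of units of an étale $k$-algebra, so it is open in an affine space. The map $\iota$ defines a $k$-morphism $S\to T$. With $K=k(T)$, applying $\operatorname{Hom}_G(-,L(T)^\times)$ to (F1) gives an exact sequence

$$S(K)\to T(K)\to\operatorname{Ext}^1_G(F,L(T)^\times).$$

By condition 3 and (F3), the last group is killed by $d$. Hence $\xi^d$ lifts to $S(K)$ and is parametrizable.

It remains to prove the last assertion. If $T$ is $p$-retract rational, then condition 1 holds for some $d$ prime to $p$, by (R$_p$) and the Lemma. Conversely, condition 1 gives morphisms $V\to U\to T$ whose composite is the restriction of the $d$-th power map. This composite is dominant of degree $d^{\dim T}$, which is prime to $p$ when $d$ is. ∎

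**Remark on conventions.** Merkurjev's definition of $p$-retract rationality, as recalled in [Sat, §2], is formally stronger. It asks for a single $f:U\to X$ such that a suitable $Y\to U'$ exists for every nonempty open $U'\subseteq U$. The nontrivial implication of Theorem A therefore also holds under that definition.

For tori the two definitions agree. Suppose $T\neq1$ and condition 1 holds with $d$ prime to $p$. The proof above shows that the fibre of $S\to T$ over $\xi^d$ has a $K$-point, so this fibre is isomorphic to a $K$-torus. Its $K$-points are dense, because tori are unirational and $K$ is infinite. Since $\xi^d$ lies over the generic point of $T$, it thus lifts to every nonempty open subset of $S$. So $S\to T$ satisfies the stronger definition.
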